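\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{xurl}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{ques}{Question}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}

\begin{document}
\title[]{Improperness of the Long--Reid action by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brody showed that the Long--Reid surface group acts improperly on a product of two trees by evaluating a word of length 82. We give a proof by counting, which needs no computer.
\end{abstract}

\maketitle

The question below was raised in \cite{FLSS18}, and is discussed further in \cite{BFMV, Button26, Schwartz23}.

\begin{ques}
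Does the fundamental group of a closed hyperbolic surface admit a proper action on a finite product of locally finite trees?
\end{ques}

Long and Reid drew a candidate from a family studied by Magnus \cite{magnus}. It is the group $\Gamma\leq\PSL_2(\Z[1/6])$ generated by
\[
a=\frac13\begin{pmatrix}9&0\\0&1\end{pmatrix},\qquad
b=\frac18\begin{pmatrix}82&2\\9&1\end{pmatrix},
\]
acting on the Bruhat--Tits trees $T_3$ of $\PGL_2(\Q_2)$ and $T_4$ of $\PGL_2(\Q_3)$, which are regular of valence $3$ and $4$. The commutator $c=a^{-1}bab^{-1}$ has trace zero. It is classical \cite{magnus, PR72} that $\Gamma$ is then a discrete cocompact subgroup of $\PSL_2(\R)$, with presentation $\langle a,b\mid c^2=1\rangle$.

The Greenberg--Shalom hypothesis predicts that this action is improper \cite{BFMV}. Brody \cite{Brody25} proved that it is, by giving a word of length 82 whose value is an integer matrix of infinite order, with entries of up to 25 digits. We replace the search for such a word, and its evaluation, by the pigeonhole principle. The price is that no particular integer matrix is exhibited.

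The idea is that a vertex stabilizer for $T_3$ grows in $T_4$ faster than the square root of the volume. The resulting coincidences let us raise the growth exponent of a vertex stabilizer for $T_4$ by a fixed factor, which cannot go on forever in a proper action. The first step below is an elementary form of the growth gap argument of Dal'bo, Otal and Peign\'e \cite{DOP00}. The Cauchy--Schwarz count in the second is standard in additive combinatorics, and the injection in the third resembles the proof of Ruzsa's triangle inequality \cite[Chapter 2]{TV06}.

We first choose better coordinates. After the conjugation $g\mapsto u^{-1}gu$ with $u=\left(\begin{smallmatrix}2&-18\\9&-9\end{smallmatrix}\right)$, we have
\[
a=\frac13\begin{pmatrix}0&9\\-1&10\end{pmatrix},\quad
b=\frac18\begin{pmatrix}-8&72\\-11&91\end{pmatrix},\quad
c=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $x\in T_3$ and $y_0\in T_4$ be the vertices given by $\Z_2^2$ and $\Z_3^2$. Then $\langle a,c\rangle$ fixes $x$, the group $\langle b,c\rangle$ fixes $y_0$, and $d(y_0,ay_0)=2$. Both groups are free products $\Z*\Z/2$ on the given generators, since the equivalent relations $bab^{-1}=ac$ and $a^{-1}ba=cb$ present $\Gamma$ as an HNN extension of $\langle a,c\mid c^2\rangle$ and of $\langle b,c\mid c^2\rangle$. The traces $10/3$ and $83/8$ show that $a$ is hyperbolic on $T_4$ and $b$ is hyperbolic on $T_3$. So a subgroup fixing a vertex of either tree has infinite index, and if it is finitely generated we may apply the following familiar form of Klein's ping-pong argument.

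\begin{lem}\label{free}
If $P,Q\leq\Gamma$ are finitely generated and of infinite index, then some conjugate $P'$ of $P$ in $\Gamma$ satisfies $\langle P',Q\rangle=P'*Q$.
\end{lem}

\begin{proof}
We use two standard facts about Fuchsian groups \cite{Beardon83}. A finitely generated one of infinite covolume acts properly discontinuously on a nonempty open subset of the circle $\partial\bbH^2$. In a cocompact one, the pairs of fixed points of hyperbolic elements are dense in $\partial\bbH^2\times\partial\bbH^2$.

By the first fact, there are open arcs $I$ and $J$ which are moved off themselves by every nontrivial element of $P$ and of $Q$, respectively. By the second, some element of $\Gamma$ has its repelling point in $I$ and its attracting point in $J$. For a high power $\gamma$ of this element, $I'=\gamma I$ and $J$ cover the circle, and in particular they meet. Nontrivial elements of $P'=\gamma P\gamma^{-1}$ send $I'$ into $J\setminus I'$, and those of $Q$ send $J$ into $I'\setminus J$. Thus every nonempty alternating product moves $I'\cap J$ off itself.
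\end{proof}

\begin{thm}[Brody]
The group $\Gamma$ does not act properly on $T_3\times T_4$.
\end{thm}

\begin{proof}
\emph{Step 1.} We find a finitely generated subgroup $Q$ fixing $x$ and a number $\theta>1/2$ such that, for each vertex $y\in T_4$, there is $\kappa>0$ with
\begin{equation}\label{growth}
\#\{q\in Q\setminus\{1\} : d(y,qy)\leq n\}\geq\kappa\,3^{\theta n}
\quad\text{for all large } n.
\end{equation}

The group $A=\langle a\rangle*\langle c\rangle$ contains at least $3^n$ reduced words with exactly $n$ letters $a^{\pm1}$, because a word ending in $a^{\varepsilon}$ can be continued by $a^{\varepsilon}$, $ca$ or $ca^{-1}$. These words move $y_0$ by at most $2n$. This already gives the exponent $1/2$, and one more generator will improve it.

By Lemma \ref{free}, some conjugate of $a$ generates a free product with $A$. It fixes a vertex of the locally finite tree $T_3$, so it has a positive power $e$ which fixes $x$. Put $Q=A*\langle e\rangle$, choose an integer $D>d(y_0,ey_0)$, and let $m=3^D$. For $k\geq1$, consider the elements
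\[
w_1e\,w_2e\cdots w_ke\,w_{k+1},
\]
where $w_i\in A$ is a reduced word with $n_i$ letters $a^{\pm1}$, the numbers $n_1,\dots,n_k$ range over $\{1,\dots,m\}$, and $n_1+\dots+n_{k+1}=mk$. They are distinct and nontrivial, there are at least $m^k3^{mk}=3^{(m+D)k}$ of them, and they move $y_0$ by at most $(2m+D)k$. Changing $y_0$ to $y$ adds at most $2d(y_0,y)$ to this distance. So \eqref{growth} holds with $\theta=(m+D)/(2m+D)$.

\smallskip
\emph{Step 2.} Suppose that the action is proper. Write $|g|=d(x,gx)$, and for a finitely generated subgroup $P\leq\Gamma$ fixing a vertex of $T_4$, put
\[
P_L=\{g\in P:|g|\leq L\},\qquad
\omega(P)=\limsup_{L\to\infty}\,(\#P_L)^{1/L}.
\]
Conjugating $P$ does not change $\omega(P)$. By properness the stabilizer of $x$ in $P$ is finite, so $\omega(P)\leq2$, the growth rate of $T_3$. Also $\omega(\langle b,c\rangle)>1$, since $\Z*\Z/2$ has exponential growth. Hence the supremum $\Omega$ of all the numbers $\omega(P)$ satisfies $1<\Omega\leq2$. As $1+2\theta>2$, we may choose $P$ with
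\begin{equation}\label{choice}
\omega(P)^{1+2\theta}>\Omega^2.
\end{equation}
By Lemma \ref{free} we may assume that $\langle P,Q\rangle=P*Q$. Let $y\in T_4$ be a vertex fixed by $P$, and fix $s\in P\setminus\{1\}$.

Take $L$ large, put $M=\#P_L$, and choose the integer $n$ with $4\cdot3^n\leq M<12\cdot3^n$. Let $R$ be the set counted in \eqref{growth}. For $(h,q)\in P_L\times R$, the vertex $hqy$ lies in the ball of radius $n$ about $y$, which has $2\cdot3^n-1<M/2$ vertices. By the Cauchy--Schwarz inequality, the equation
\[
hqy=h'q'y,\qquad h,h'\in P_L,\quad q,q'\in R,
\]
has at least $2M(\#R)^2$ solutions. At most $M(\#R)^2$ of them have $h=h'$, so at least $M(\#R)^2$ have $h\neq h'$.

\smallskip
\emph{Step 3.} We turn these solutions into generators of a group which grows too quickly. For each $g\in P_L^{-1}P_L$, choose one $h_g\in P_L$ with $h_gg\in P_L$. Given a solution with $h\neq h'$, set
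\[
g=h^{-1}h'\neq1,\qquad p=hh_g^{-1}.
\]
The solution can be recovered from $(p,q,g,q')$. The vertices $h^{-1}x$ and $h_g^{-1}x$ are each within $L$ of both $x$ and $gx$. Since $T_3$ is a tree, they are within $L-|g|/2$ of the midpoint of $[x,gx]$. Their distance from each other is $|p|$, so $|p|+|g|\leq2L$.

Now assign to the solution the element
\[
p\,q^{-1}g\,q'\in P*Q,
\]
writing $s$ in place of $p$ if $p=1$, and let $F$ be the set of elements obtained. Each is a reduced word of exactly four syllables, beginning in $P$ and ending in $Q$. Therefore the assignment is at most two-to-one, and $F$ freely generates a free semigroup. Every $f\in F$ fixes $y$, because $gq'y=qy$ and $P$ fixes $y$. It also satisfies $|f|\leq2L+|s|$, because $Q$ fixes $x$.

Thus the finitely generated group $\langle F\rangle$ fixes $y$, and for every $k$ it contains $(\#F)^k$ elements moving $x$ by at most $k(2L+|s|)$. Since $\omega(\langle F\rangle)\leq\Omega$, we obtain
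\[
\Omega^{2L+|s|}\ \geq\ \#F\ \geq\ \tfrac12M(\#R)^2\ \geq\ \tfrac12\kappa^2\,12^{-2\theta}\,(\#P_L)^{1+2\theta}.
\]
Taking $L$th roots and letting $L\to\infty$ gives $\Omega^2\geq\omega(P)^{1+2\theta}$, contrary to \eqref{choice}.
\end{proof}

The vertex stabilizers for $T_3\times T_4$ are commensurable, so they are all infinite. In particular, in the original coordinates, $\Gamma\cap\PGL_2(\Z)$ is infinite. Being virtually torsion-free, it contains an integer matrix of infinite order.

\end{document}
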